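\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\av}[1]{\big[\!\big[#1\big]\!\big]}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf Tunneling and spin exchange\\ in the one-dimensional Wigner crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider electrons with Coulomb repulsion in a gated quantum wire, and we prove that at low density, in the thermodynamic limit, the spin part of the free energy is that of the antiferromagnetic Heisenberg chain. We identify the exponentially small coupling constant and calculate its exponential rate.
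\end{abstract}

\section{Introduction}

Let $N$ electrons move on a circle of length $L=Na$. In atomic units, their Hamiltonian is the operator
\[
H:=-\frac12\sum_{j=1}^N\partial_{x_j}^2+\sum_{i<k}v_L(x_i-x_k)
\quad\text{in}\quad\bigwedge\nolimits^N L^2(\RR/L\ZZ;\mathbb C^2),
\]
where $v_L(x):=\sum_{m\in\ZZ}v(x+mL)$ and
\[
v(x):=\frac1{w+|x|}-\frac1{\sqrt{(w+|x|)^2+4d^2}}\,.
\]
The fixed constant $w>0$ is the width of the wire, and the second term comes from a metallic gate at a large distance $d$, cf.~\cite{fp,mat}. For large $a$ the electrons stay near the sites of a lattice, the Wigner crystal. The operator does not act on the spins, which affect the energy only because two electrons can tunnel through each other. Following the exchange theory of Thouless~\cite{th}, one expects the spins to be governed by the Heisenberg Hamiltonian
\begin{equation}\label{eq-heis}
J\sum_j\Big(\mathbf S_j\cdot\mathbf S_{j+1}-\frac14\Big),\qquad J\approx e^{-\eta\sqrt a}.
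\end{equation}
This prediction is the basis of Matveev's theory of the conductance of dilute wires~\cite{mat} and of the spin-incoherent Luttinger liquid~\cite{fi}. Instanton calculations by Klironomos, Ramazashvili and Matveev~\cite{krm} and by Fogler and Pivovarov~\cite{fp} give $\eta\approx2.798$, and the latter authors express $J$ through the pair correlation of the spinless gas.

To our knowledge, \eqref{eq-heis} has not been derived rigorously. The Lieb--Mattis theorem~\cite{lm} orders the spin levels on a line but does not measure their splitting. The theory of multiple wells~\cite{hs,si} concerns a fixed number of degrees of freedom and needs a gap above the tunneling levels. Here the phonon gap closes as $N\to\infty$, and $J$ is smaller than every term of the semiclassical expansion of the energy per particle. The closest result that we know is due to Agerskov, Reuvers and Solovej~\cite{ars}. They obtain the Heisenberg chain in the ground state energy of dilute gases with a short-range repulsion, where the coupling is a power of the density and is given by scattering lengths. For the Coulomb force these lengths do not exist, and the whole crystal takes part in the tunneling. In this paper we prove \eqref{eq-heis} in the thermodynamic limit, both for the ground state energy and at temperatures of order $J$.

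The statement needs some notation. Let $F(T):=-T\log\Tr e^{-H/T}$, and let $F^{\rm pol}(T)$ be the same quantity for spinless fermions; at $T=0$ these are the ground state energies. Let $f_{\rm H}(t)$ be the free energy per site of the infinite chain \eqref{eq-heis} with $J=1$ at temperature $t$, so that $f_{\rm H}(0)=-\log2$, see~\cite{yy}. Consider the positive ground state of $N$ spinless impenetrable particles with the interaction $v_L$, and denote by $\nu(s)$ the probability density of the distance between two neighbors in this state. We set
\begin{equation}\label{eq-J}
J:=\lambda_*Q,\qquad Q:=\lim_{s\to0+}\frac{\nu(s)}{s^2},\qquad
\lambda_*:=\frac{\sqrt w\,K_1(2\sqrt w)}{K_0(2\sqrt w)},
\end{equation}
where $K_0,K_1$ are the modified Bessel functions; the limit exists by Lemma~\ref{lem-gs}. Finally, for functions $u_j\in H^1_{\rm loc}(\RR)$, $j\in\ZZ$, define the action
\[
\mathcal S(u):=\int_\RR\Big(\frac12\sum_j\dot u_j^2+\sum_j\sum_{n\ge1}b_n(u_{j+n}-u_j)\Big)d\tau,
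\qquad b_n(z):=\frac1{n+z}-\frac1n+\frac z{n^2},
\]
with $b_n(z)=+\infty$ for $z\le-n$. The least action of a collision in the classical Coulomb chain is
\[
\eta:=\inf\big\{\mathcal S(u):u_0(0)-u_1(0)=1\big\}\in(0,+\infty).
\]
This is the constant evaluated numerically in~\cite{fp,krm}.

\begin{theorem}\label{thm}
Let $w,\Theta>0$, and let $d=d(a)$ satisfy $d/a\to+\infty$ and $(\log d)/a\to0$. Then, as $a\to+\infty$, uniformly in $N\ge e^a$ and $0\le T\le\Theta J$,
\begin{gather}
\frac{F(T)-F^{\rm pol}(T)}N=J\,f_{\rm H}(T/J)+o(J),\label{eq-main}\\
J=\exp\big(-(\eta+o(1))\sqrt a\,\big).\label{eq-exp}
\end{gather}
In particular, the ground state energy per electron lies below that of the polarized gas by $(\log2+o(1))J$.
\end{theorem}

There is no upper bound on $N$, so the thermodynamic limit may be taken first.

In the proof we gradually make the electrons impenetrable, and we compensate for this by a weak attraction between singlet pairs at a large fixed distance. Such a replacement was proposed heuristically in~\cite[Section~VI]{fp}; trading a core for a soft potential goes back to Dyson~\cite{dy}. We control it by Agmon estimates~\cite{ag} for the reduced densities, which are uniform in $N$. For the impenetrable gas, the log-concavity of the path measure takes the place of the missing spectral gap. These tools are prepared in Section~\ref{prel}. We prove \eqref{eq-main} in Section~\ref{main} and comment on the scope of the result in Section~\ref{concl}. The asymptotics \eqref{eq-exp} is obtained in Appendix~\ref{app}.

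\section{Preliminaries}\label{prel}

Below, $a$ is large, $N\ge e^a$, and $0<T=1/\beta\le1$ unless we say that $T=0$. Constants $C,c>0$ depend only on $w$, $\Theta$ and the indicated subscripts. The symbol $o(\cdot)$ refers to $a\to+\infty$ with auxiliary parameters such as $r$ and $R$ fixed, and the meaning of ``$a$ is large'' may depend on these parameters.

\subsection{Three general inequalities}

The first one is a form of the energy--entropy inequality, cf.~\cite{fv}.

\begin{prop}\label{prop-jen}
Let $H_1,H_2$ be self-adjoint operators with trace class heat semigroups. Let $(\Psi_i,E_i)$ be the eigenpairs of $H_1$, $Z_1:=\Tr e^{-\beta H_1}$ and $p_i:=e^{-\beta E_i}/Z_1$. If $A$ is bounded and $p:=\sum_ip_i\|A\Psi_i\|^2>0$, then, in the form sense,
\[
\sum_ip_i\big\langle A\Psi_i,(H_2-E_i)A\Psi_i\big\rangle\ge-Tp\log\frac{\Tr(A^*e^{-\beta H_2}A)}{pZ_1}.
\]
\end{prop}

\begin{proof}
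We have $\Tr(A^*e^{-\beta H_2}A)/Z_1=\sum_ip_i\langle A\Psi_i,e^{-\beta(H_2-E_i)}A\Psi_i\rangle$. Apply Jensen's inequality to the spectral measures on the right.
\end{proof}

The second one is the Pr\'ekopa--Leindler inequality in path space, see~\cite{bl,fu}. By the free measure we mean the Wiener measure, or the Brownian loop measure, in a Euclidean space, with the starting point distributed by the Lebesgue measure.

\begin{prop}\label{prop-pl}
Let a probability measure have the density $e^{-\mathcal U}$ with respect to the free measure, where $\mathcal U$ is convex with values in $(-\infty,+\infty]$. Let $\theta\in(0,1)$, and let Borel functions $F_1,F_2\ge0$ satisfy
\[
F_1(x)^\theta F_2(y)^{1-\theta}\le\exp\Big(\frac{\theta(1-\theta)}2\int|\dot x-\dot y|^2d\tau+\theta\mathcal U(x)+(1-\theta)\mathcal U(y)-\mathcal U\big(\theta x+(1-\theta)y\big)\Big)
\]
whenever $x-y\in H^1$ and $\mathcal U(x),\mathcal U(y)<+\infty$. Then $(\EE F_1)^\theta(\EE F_2)^{1-\theta}\le1$.
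\end{prop}

The third one concerns a spin chain with time-dependent couplings. Let $P_j:=\frac14-\mathbf S_j\cdot\mathbf S_{j+1}$ be the singlet projector. For continuous functions $q_j\ge0$ on $[0,\beta]$ we define, with a time-ordered exponential,
\[
G(q):=\log\Tr\,\mathcal T\!\exp\int_0^\beta\sum_{j<N}q_j(\tau)P_j\,d\tau .
\]

\begin{lemma}\label{lem-loop}
Let $J'>0$, and split $[0,\beta]$ into equal intervals $I$ with $m:=J'|I|\le1$. Put $e_{j,I}:=|\int_Iq_j-m|$. Then
\[
|G(q)-G(J')|\le6\sum_{j,I}e_{j,I}+4mN\beta J'.
\]
\end{lemma}

\begin{proof}
The loop representation~\cite{an} gives $\Tr(P_{j_1}\cdots P_{j_n})=2^{\ell-n}$, where the number of loops $\ell$ changes by at most one when a factor is inserted. So all terms of the Dyson series are positive, and an insertion multiplies each of them by a number in $[\frac14,1]$. Hence $p_j(\tau):=\delta G/\delta q_j(\tau)\in[0,1]$. The derivative $\dot p_j$ is given by insertions of the commutators $q_{j\pm1}[P_j,P_{j\pm1}]$, so $|\dot p_j|\le q_{j-1}+q_{j+1}$.

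At any point of the segment between $J'$ and $q$, the oscillation of $p_j$ on $I$ is therefore at most $\min(1,2m+e_{j-1,I}+e_{j+1,I})$, and
\[
\Big|\int_I(q_j-J')p_j\,d\tau\Big|\le2e_{j,I}+2m(2m+e_{j-1,I}+e_{j+1,I}).
\]
We sum over $j$ and $I$ and integrate along the segment.
\end{proof}

\subsection{Two electrons at zero energy}

Put $v_0(s):=1/(w+|s|)$. The function $z^{-1}-(1+z^2)^{-1/2}$ has a negative first and a positive second derivative, and it behaves like a power at $0$ and at infinity. By scaling we obtain, for $s>0$ and uniformly in $d$,
\begin{equation}\label{eq-v}
-(w+s)v'\asymp(w+s)^2v''\asymp v\le v_0,\qquad v\asymp v_0\ \text{ for } s\le d.
\end{equation}
Moreover, $\int v=o(a)$, the function $v_L-v_0$ is non-decreasing on $(0,L)$, and it tends to zero locally uniformly.

Let $f$ and $f_-$ be the solutions of $u''=v_0u$ on $[0,+\infty)$ with $f(0)=0$, $f'(0)=1$ and $f_-(0)=1$, $f_-(+\infty)=0$. They are combinations of the functions $\sqrt{w+s}\,I_1(2\sqrt{w+s})$ and $\sqrt{w+s}\,K_1(2\sqrt{w+s})$, which gives $f_-'(0)=-1/\lambda_*$ and $f(s)\asymp s^{1/4}e^{2\sqrt s}$ for $s\ge1$. For $0<\lambda\le\lambda_*$ the function $f+\lambda f_-$ satisfies the boundary condition
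\begin{equation}\label{eq-bc}
u'(0)=g\,u(0),\qquad g=g(\lambda):=1/\lambda-1/\lambda_*\ge0 .
\end{equation}
We fix $\omega\in C_c^\infty((-1,2))$ with $0\le\omega\le1$ and $\omega=1$ on $[0,1]$, and for $r\ge3$ we set
\[
\omega_r(s):=\omega(|s|-r),\qquad m_r:=\int_0^\infty\omega_rf^2ds\asymp\sqrt r\,e^{4\sqrt r}.
\]

\subsection{Agmon estimates for reduced densities}

Let $P$ be the singlet projector of a pair. We call a pair potential $M(x)=M_1(x)+M_2(x)P$ admissible if it is smooth, real, even, supported in an interval independent of $a$, and $\|M(x)\|\le v_0(x)/3$. For $0\le\lambda\le\lambda_*$, denote by $H_m(\lambda,M)$ the operator of $m$ electrons on $\RR/L\ZZ$ with the pair interaction
\[
v_L+M+2g(\lambda)\delta\ \ge\ v_L/2 .
\]
For $\lambda=0$ this means the Dirichlet condition on the planes $x_i=x_k$. We write $F_m(\lambda,M)$ for the free energy, and we omit the index when $m=N$. Thus $H=H(\lambda_*,0)$. The estimates of this subsection are uniform in $\lambda$ and in all admissible $M$ supported in a given interval.

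\begin{lemma}\label{lem-add}
For $m\le N$ we have $F_m-F_{m-1}\le\mu:=C(1+\int v)/a+T$.
\end{lemma}

\begin{proof}
Let $\ell:=\sqrt a$. Take a normalized orbital $\varphi$ supported in $(-\ell,\ell)$ with $\|\varphi'\|\le C/\ell$. Take also a cut-off $0\le\chi\le1$, with $|\chi'|\le C/\ell$, which vanishes on $(-2\ell,2\ell)$ and equals $1$ outside $(-3\ell,3\ell)$. We apply Proposition~\ref{prop-jen} to $H_{m-1}$, $H_m$ and the contraction $A$ which multiplies by $\prod_k\chi(x_k)$ and then creates an electron in $\varphi$.

The Gibbs state has a constant density, at most $1/a$, so $p\ge1/2$. The new electron interacts with the others through $v_L$ only. By the IMS localization formula, the left-hand side in Proposition~\ref{prop-jen} is at most $C/\ell^2+C/(a\ell)+a^{-1}\int v$. The right-hand side is at least $p(F_m-F_{m-1}+T\log p)$.
\end{proof}

Let $\Psi_i,E_i,p_i$ now refer to $H(\lambda,M)$. For $n\in\{2,3\}$ and a quantity $\mathfrak q(\Psi,E)$ we write
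\[
\av{\mathfrak q}_n:=\frac1N\binom Nn\sum_ip_i\,\mathfrak q(\Psi_i,E_i).
\]
Let $\nabla_n$ be the gradient in $x_1,\dots,x_n$, and let $\mathbf 1_r$ be the indicator of the set where these $n$ points are at mutual distances at most $r$.

\begin{lemma}\label{lem-rem}
Let $B=\mathbf 1_rB\mathbf 1_r$ be a bounded operator which acts on the relative coordinates and the spins of the first $n$ electrons and preserves $H^1$. Then for every $\vartheta>0$
\[
\av{\langle B\Psi,(H_{N-n}-E)B\Psi\rangle}_n\ge-\av{\tfrac T2\|\nabla_nB\Psi\|^2+\mu_\vartheta\|B\Psi\|^2}_n-C_r\,aT\vartheta\|B\|^2,
\]
where $H_{N-n}$ acts on the other electrons and $\mu_\vartheta:=n\mu+C_rT+T\log(1/\vartheta)$.
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth function of the center of mass of the first $n$ electrons, supported in $(0,1)$, with $\int\chi^2=1$. Let $I:=(-r-1,r+2)$, and let $K$ be the Dirichlet realization of $-\frac12\Delta$ in $I^n$. We use Proposition~\ref{prop-jen} with $H_2:=TK+H_{N-n}$ and $A:=\chi B\iota$, where $\iota$ is $\binom Nn^{1/2}$ times the restriction to $x_1,\dots,x_n\in I$.

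On the states with $k$ electrons in $I$ we have $\iota^*\iota=\binom kn$. Hence $AA^*\le C\|B\|^2(\mathcal N+n)^n$, where $\mathcal N$ counts those of the remaining electrons which lie in $I$. By the Gibbs variational principle, the mean energy of $H_{N-n}$ at temperature $T$ is at most $2F_{N-n}(T)-F_{N-n}(2T)$. This is at most $CL$, by Lemma~\ref{lem-add} and a comparison with the free Fermi gas. So the mean kinetic energy in $I$ is at most $C_r$. By the Pauli principle, $k$ electrons in $I$ have a kinetic energy of at least $c_rk^3-C_r$, so the mean of $\mathcal N^3$ is at most $C_r$. Using Lemma~\ref{lem-add} again we get
\[
\Tr(A^*e^{-\beta H_2}A)\le C_r\|B\|^2e^{\beta n\mu}Z_1 .
\]
We insert this bound and use $p\log(b/p)\le p\log(1/\vartheta)+b\vartheta$. By translation invariance, $\chi^2$ and $\chi'^2$ can be replaced by their means over the circle; in particular, $p=a^{-1}\av{\|B\Psi\|^2}_n$. Multiplying by $a$ gives the claim.
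\end{proof}

Let $V_n$ be the interaction among the first $n$ electrons and $U_n$ their interaction with the others, the $\delta$-terms included. The next estimate is a thermal counterpart of the Schr\"odinger inequalities of M.~and T.~Hoffmann-Ostenhof~\cite{ho}.

\begin{prop}\label{prop-ag}
Let $\zeta=\zeta\mathbf 1_r$ be a real Lipschitz function of the relative coordinates of the first $n$ electrons. Then
\begin{multline*}
\av{\tfrac{1-T}2\|\nabla_n(\zeta\Psi)\|^2+\langle\zeta\Psi,(V_n+U_n-\mu_\vartheta)\zeta\Psi\rangle}_n\\
\le\av{\tfrac12\big\||\nabla\zeta|\Psi\big\|^2}_n+C_r\,aT\vartheta\|\zeta\|_\infty^2 .
\end{multline*}
\end{prop}

\begin{proof}
Combine the identity $\langle\zeta\Psi,(H_N-E)\zeta\Psi\rangle=\frac12\||\nabla\zeta|\Psi\|^2$ with Lemma~\ref{lem-rem}.
\end{proof}

For $n=2$ and $0<s<L/2$ it is convenient to introduce the vector
\[
\Phi(s):=\Big(\sqrt{(N-1)p_i}\ \Psi_i(X+\tfrac s2,X-\tfrac s2,x_3,\dots,x_N)\Big)_i ,
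\]
viewed as a square integrable function of $i$, $X$, $x_3,\dots,x_N$ and all the spins. Then $\rho(s):=\|\Phi(s)\|^2$ is the density, per electron, of the pairs at distance $s$, and we write $\rho[\varphi]:=\int_0^{L/2}\varphi\rho\,ds$. For $\zeta=\zeta(|s|)$ we have $\frac12|\nabla\zeta|^2=\zeta'^2$ and
\[
\av{\tfrac12\|\nabla_2(\zeta\Psi)\|^2}_2=\int\Big(\|(\zeta\Phi)'\|^2+\tfrac14\zeta^2\|\partial_X\Phi\|^2\Big)ds,
\]
while the $\delta$-term of $V_2$ contributes $g\zeta(0)^2\rho(0)$. By antisymmetry, $\Phi(0)=P\Phi(0)$. The Feynman--Hellmann formula reads
\begin{equation}\label{eq-fh}
\partial_\lambda F(\lambda,M)=-N\rho(0)/\lambda^2,\qquad\lambda>0,
\end{equation}
and $F$ is continuous at $\lambda=0$ by the monotone convergence of forms.

\subsection{The impenetrable gas}

We order the positions, $x_1<\dots<x_N<x_1+L$, and put $x_{j+N}:=x_j+L$ and $s_j:=x_{j+1}-x_j$. The ordered configurations with $\sum_{j=1}^Nx_j=0$ form a simplex $\Sigma$, on which the potential energy is the convex function
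\[
V=\sum_{j=1}^N\ \sum_{n\ge1,\ N\nmid n}v(x_{j+n}-x_j).
\]
Let $H^\Sigma$ be the Dirichlet realization of $-\frac12\Delta+V$ in $L^2(\Sigma)$, with the ground state $\psi>0$, the ground state energy $E^\Sigma$ and the free energy $F^\Sigma$. The function $\nu$ in \eqref{eq-J} is the density of $s_j$ under $\psi^2$.

The operator $H(0,M)$ is the sum of $H^\Sigma+\sum_{i<k}M_{ik}$, acting on spin-valued functions, and of the kinetic energy of the center of mass. The two parts are linked only by the cyclic relabeling of the electrons. On its eigenspace with the eigenvalue $e^{i\alpha}$ (the fermionic sign included), the second part has the eigenvalues $(2\pi k+\alpha)^2/(2Na^2)$, $k\in\ZZ$. Hence
\begin{equation}\label{eq-cm}
\Big|F(0,M)+T\log\Tr e^{-\beta(H^\Sigma+\sum M_{ik})}\Big|\le\frac{\pi^2}{2Na^2}+T\log\big(2+Ca\sqrt N\big),
\end{equation}
and $|F^{\rm pol}-F^\Sigma|$ obeys the same bound. As some spin states have $\alpha=0$, the ground states of $H(0,0)$ are products of $\psi$ with spin states.

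\begin{lemma}\label{lem-en}
Let $V_a$ be the value of $V$ at equally spaced points. Then $E^\Sigma\le V_a+CNa^{-3/2}$, and $F^\Sigma\ge E^\Sigma-CNT$ for $T\le a^{-3/2}$.
\end{lemma}

\begin{proof}
Since $\sum_j(x_{j+n}-x_j-na)=0$, we have
\begin{equation}\label{eq-breg}
V-V_a=\sum_{j,n}D_n(x_{j+n}-x_j),\quad D_n(s):=v(s)-v(na)-v'(na)(s-na)\ge0 .
\end{equation}
A product of bumps of width $a^{3/4}$ around the points $ja$ gives the first bound. By \eqref{eq-v}, $D_1(s)\ge ca^{-3}\min(|s-a|^2,a|s-a|)$. So for $\beta_0:=a^{3/2}$ we have $\int_0^\infty e^{-\beta_0D_1}ds\le C\sqrt{\beta_0}$. The Golden--Thompson inequality, with an integration over $s_1,\dots,s_{N-1}$, gives $\Tr e^{-\beta_0(H^\Sigma-E^\Sigma)}\le C^N$. This trace decreases when $\beta_0$ is increased.
\end{proof}

We denote by $\langle\varphi\rangle^{\rm n}_T$ and $\langle\varphi\rangle^{\rm f}_T$ the means of $\varphi(s_j)$ and of $\sum_{n\ge2}\varphi(x_{j+n}-x_j)$ in the Gibbs state of $H^\Sigma$. They describe the nearest and the farther neighbors, and they do not depend on $j$.

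\begin{lemma}\label{lem-gs}
The function $\nu/f^2$ is non-increasing, and $0<Q<+\infty$. Furthermore,
\[
\langle\omega_r\rangle_0^{\rm n}\le Qm_r,\qquad\langle\omega_r\rangle_0^{\rm f}\le CQe^{3\sqrt r},\qquad
\langle\omega_r\rangle_0^{\rm n}+\langle\omega_r\rangle_0^{\rm f}\ge(1-o(1))Qm_r .
\]
\end{lemma}

\begin{proof}
We use $s=s_1$ and the orthogonal coordinates $x'$. Increasing $s$ moves $x_1$ and $x_2$ apart symmetrically and leaves the other points in place. By the convexity of $v_L$ on $(0,L)$, the function $\widetilde V:=V-v_0(s)$, extended by $+\infty$ outside $\Sigma$, is non-decreasing in $s>0$.

Consider the closed cone of all $u\ge0$ in $L^2$ for which $u/f$ is non-increasing in $s$. It is preserved by $e^{-t\widetilde V}$ and by the heat semigroup in $x'$. It is also preserved by the Dirichlet semigroup of $-\partial_s^2+v_0$. Indeed, conjugation by $f$ turns the latter into the semigroup of a diffusion on $(0,+\infty)$, and such a diffusion preserves the order of the starting points. By the Trotter--Kato formula the cone is invariant under $e^{-tH^\Sigma}$, so it contains $\psi$. Thus $\nu/f^2$ is non-increasing and $\nu\le Qf^2$, where for now $Q\in(0,+\infty]$.

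Next we let $T\to0$ in Proposition~\ref{prop-ag} for $H(0,0)$, with $n=2$ and $\vartheta=1$. For $y:=\sqrt\rho$ we obtain
\[
\int\Big(((\zeta y)')^2+(v_L-2\mu)\zeta^2y^2\Big)ds\le\int\zeta'^2y^2ds ,
\]
that is, $y''\ge(v_L-2\mu)y$ weakly. In particular, $y$ is convex near $0$. As $y(0)=0$ and $y^2\ge\nu$, we get $Q\le y'(0+)^2<+\infty$. Since $v_L-2\mu\to v_0$, Sturm's comparison gives $y\ge(1-o(1))\sqrt Qf$ on $[0,r+2]$, which is the third inequality.

Finally, if $x_{j+n}-x_j\le r+2$, then one of the $n$ gaps is at most $(r+2)/n$. With $f(s)\le Cse^{2\sqrt s}$ this yields
\[
\langle\omega_r\rangle_0^{\rm f}\le Q\sum_{n\ge2}n\int_0^{(r+2)/n}f^2ds\le CQr^3e^{4\sqrt{r/2}}\le CQe^{3\sqrt r}.\qedhere
\]
\end{proof}

The asymptotics \eqref{eq-exp} is deduced from Lemmas~\ref{lem-en} and~\ref{lem-gs} in Appendix~\ref{app}. From now on we use it, and we assume $T\le\Theta J$. Then the right-hand side of \eqref{eq-cm} is $o(NJ)$. For the choice $\vartheta=T$, which is made unless stated otherwise, we have $\mu_\vartheta=o(1)$ and $aT\vartheta=o(J)$.

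Let $\EE$ be the expectation for the Feynman--Kac measure of $H^\Sigma$ on the loops of duration $\beta$. The next result says that a weak perturbation can hardly change the frequency of close encounters. Its proof follows Maurey's argument for deviation inequalities~\cite{mau}.

\begin{prop}\label{prop-rig}
There is $c_0>0$ such that, for $\varepsilon\in(0,1]$ and any measurable functions with $|c_{jn}(\tau)|\le c_0\varepsilon r^{-3}$,
\[
\log\EE\exp\sum_{j,n}\int_0^\beta c_{jn}\,\omega_r(x_{j+n}-x_j)\,d\tau\le\EE\sum_{j,n}\int_0^\beta\big(c_{jn}+\varepsilon|c_{jn}|\big)\omega_r(x_{j+n}-x_j)\,d\tau .
\]
\end{prop}

\begin{proof}
As $\omega'^2\le C\omega$, Taylor's formula gives
\[
|\omega_r(s)-\omega_r(s')|\le\varepsilon\omega_r(s')+C\varepsilon^{-1}\min(|s-s'|^2,1).
\]
If $s,s'>0$ and the left-hand side is not zero, then $s$ or $s'$ lies in $[r-1,r+2]$. In that case \eqref{eq-v} implies
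\[
v(s)+v(s')-2v\big(\tfrac{s+s'}2\big)\ge cr^{-3}\min(|s-s'|^2,1).
\]
Denote the two sums in the statement by $X_1$ and $X_2$. Let $\mathcal U$ be $\int V\,d\tau+{\rm const}$ for the loops in $\Sigma$ and $+\infty$ for the others. If $c_0$ is small, then $X_1(x)-X_2(y)\le\mathcal U(x)+\mathcal U(y)-2\mathcal U(\frac{x+y}2)$. Proposition~\ref{prop-pl} with $\theta=\frac12$ gives $\EE e^{X_1}\,\EE e^{-X_2}\le1$, and we conclude by Jensen's inequality.
\end{proof}

\begin{lemma}\label{lem-th}
There are numbers $\varepsilon_r$, independent of $a$ and tending to $0$ as $r\to+\infty$, such that for large $a$
\[
\big|\langle\omega_r\rangle_T^{\rm n}-Qm_r\big|+\langle\omega_r\rangle_T^{\rm f}\le\varepsilon_rQm_r .
\]
\end{lemma}

\begin{proof}
Let $t=\pm c_0r^{-4}$. The free energy of $H^\Sigma-t\sum_j\omega_r(s_j)$ is at most $E^\Sigma-tN\langle\omega_r\rangle^{\rm n}_0$. By Proposition~\ref{prop-rig} with $\varepsilon=1/r$, it is at least $F^\Sigma-(t+|t|/r)N\langle\omega_r\rangle_T^{\rm n}$. Lemma~\ref{lem-en} now gives
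\[
\big|\langle\omega_r\rangle_T^{\rm n}-\langle\omega_r\rangle_0^{\rm n}\big|\le r^{-1}\langle\omega_r\rangle_T^{\rm n}+Cr^4T .
\]
The same argument applies to the farther neighbors. Since $T\le CQ$, the claim follows from Lemma~\ref{lem-gs}.
\end{proof}

\section{The free energy of $H$}\label{main}

\subsection{Notation}

For a large $R$ we set $W:=\omega_R/m_R$, so that $\int_0^\infty Wf^2ds=1$, and we consider the operators
\[
H^\lambda:=H\big(\lambda,-(\lambda_*-\lambda)WP\big),\qquad0\le\lambda\le\lambda_* ,
\]
with the free energies $F^\lambda$. We have $H^{\lambda_*}=H$, while $H^0$ describes impenetrable electrons. With $\rho_P(s):=\|P\Phi(s)\|^2$, formula \eqref{eq-fh} becomes
\begin{equation}\label{eq-der}
\frac1N\frac{dF^\lambda}{d\lambda}=\rho_P[W]-\frac{\rho_P(0)}{\lambda^2}.
\end{equation}
Our aim is to show that the two terms almost cancel. Constants without a subscript do not depend on $R$.

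\subsection{A rough estimate of the pair density}

\begin{lemma}\label{lem-cont}
Let $r\ge3$ and $\kappa(\lambda):=\lambda^{-1/2}(1+|\log\lambda|)$. In the Gibbs state of $H(\lambda,M)$ we have
\[
\rho(0)/\lambda^2\le C\kappa(\lambda)\big(e^{-2\sqrt r}\rho[\omega_r]+o(J)\big),
\]
uniformly in $\lambda\in(0,\lambda_*]$ and in all admissible $M$ supported in a given interval.
\end{lemma}

\begin{proof}
Let $\chi_r$ be equal to $1$ on $[0,r]$, to $0$ on $[r+1,+\infty)$, and affine in between. We use Proposition~\ref{prop-ag} with $\zeta=e^{-\sqrt{w+s}}\chi_r$. On $[0,r]$ we have $\zeta'^2=v_0\zeta^2/4$, whereas $V_2-\mu_\vartheta\ge v_0/2$ on $[0,r+1]$. Hence
\[
\mathcal E:=\int_0^1\big(\|\Phi'\|^2+\|\Phi\|^2\big)ds\le Ce^{-2\sqrt r}\rho[\omega_r]+o(J).
\]
We use the proposition a second time, with $\vartheta=T\sqrt\lambda$ and $\zeta=(s+\lambda)^{-1/4}\chi$, where the cut-off $\chi$ equals $1$ on $[0,\frac12]$ and vanishes for $s\ge1$. Put $Y:=\zeta\Phi$. As $\rho\le C\mathcal E$ on $[0,1]$, we have $\int\|Y\|^2\le C\mathcal E$, and we obtain
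\[
(1-T)\int\|Y'\|^2+g\|Y(0)\|^2\le\frac1{16}\int\frac{\|Y\|^2}{(s+\lambda)^2}+C(1+|\log\lambda|)\mathcal E+CaT^2 .
\]
The Hardy and trace inequalities give
\[
\int\frac{\|Y\|^2}{(s+\lambda)^2}\le4\int\|Y'\|^2+\frac2\lambda\|Y(0)\|^2,\qquad
\frac{\|Y(0)\|^2}{\lambda_*}\le\frac14\int\|Y'\|^2+C\mathcal E .
\]
Since $g=1/\lambda-1/\lambda_*$, it follows that $\lambda^{-3/2}\rho(0)\le C(1+|\log\lambda|)\mathcal E+o(J)$.
\end{proof}

\begin{prop}\label{prop-rough}
There is $r_0$ such that, for $R,r\ge r_0$ and large $a$, the Gibbs state of every $H^\lambda$ satisfies $\rho[\omega_r]\le CJm_r$ and
\begin{equation}\label{eq-rough}
\int_0^r\Big(\|\Phi'\|^2+\|\partial_X\Phi\|^2+\|\Phi\|^2+\sum_{k\ge3}\langle\Phi,v_L(x_k-x_1)\Phi\rangle\Big)ds\le CJr^2e^{4\sqrt r}.
\end{equation}
\end{prop}

\begin{proof}
Put $t:=c_0r^{-3}/3$ and $M:=-\lambda_*W-t\omega_r$. Since $H^\lambda\le H(0,0)$ and $0\le P\le1$, the Gibbs variational principle gives
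\[
tN\rho[\omega_r]\le F(0,0)-F(\lambda,M).
\]
Let $t_0(\lambda'):=Ce^{-2\sqrt{r_0}}\int_{\lambda'}^\lambda\kappa$, with $C$ from Lemma~\ref{lem-cont}. We choose $r_0$ so large that $t_0(0)\le c_0r_0^{-3}/3$, that $\lambda_*/m_R\le c_0R^{-3}/3$, and that all the potentials $M-t_0(\lambda')\omega_{r_0}$ are admissible. By \eqref{eq-fh} and Lemma~\ref{lem-cont}, the derivative of $F(\lambda',M-t_0(\lambda')\omega_{r_0})$ in $\lambda'$ is at least $-\kappa(\lambda')\,o(NJ)$. As $\kappa$ is integrable,
\[
F(\lambda,M)\ge F\big(0,M-t_0(0)\omega_{r_0}\big)-o(NJ).
\]
The last potential is scalar and consists of three bumps. We use \eqref{eq-cm}, H\"older's inequality with three factors, Proposition~\ref{prop-rig} with $\varepsilon=1$, and Lemma~\ref{lem-th}. This gives
\[
F(0,0)-F\big(0,M-t_0(0)\omega_{r_0}\big)\le CNJ(1+tm_r).
\]
Thus $\rho[\omega_r]\le CJ(r^3+m_r)\le CJm_r$. Now \eqref{eq-rough} follows from Proposition~\ref{prop-ag} with $\zeta=\chi_r$.
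\end{proof}

\subsection{The shape of a collision}

In this subsection $R\ge r_0$ and $\lambda\in(0,\lambda_*]$ are fixed, and we work in the Gibbs state of $H^\lambda$. We first show that a third electron is rarely close to a colliding pair.

\begin{lemma}\label{lem-tri}
For every fixed $r'$ we have $\av{\|\mathbf 1_{r'}\Psi\|^2+\|\mathbf 1_{r'}\nabla_3\Psi\|^2}_3=o(J)$.
\end{lemma}

\begin{proof}
Let $s$ be the smallest of the distances between $x_1,x_2,x_3$, and let $\sigma^2$ be the sum of their squares. Almost everywhere $|\nabla s|^2=2$, $|\nabla\sigma|^2=3$ and $\nabla s\cdot\nabla\sigma=3s/\sigma$. Consider the weight
\[
\phi:=\int_0^s\sqrt{v_0-\lambda_*W}+\tfrac14\sqrt{w+\sigma}\ \ge\ 2\sqrt s+\tfrac14\sqrt\sigma-C .
\]
Since $s/\sqrt{w+s}\le\sigma/\sqrt{w+\sigma}$, we have
\[
\tfrac12|\nabla\phi|^2\le(v_0-\lambda_*W)(s)+\tfrac12v_0(\sigma).
\]
On the other hand, for large $a$ we have $V_3-\mu_\vartheta\ge(v_0-\lambda_*W)(s)+v_0(\sigma)$ on any fixed bounded set. Proposition~\ref{prop-ag} with $\zeta=e^{-\phi}\chi_r(\sigma)$ and $r>2r'$ bounds the quantity in question by
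\[
C_{r'}\av{\|e^{-\phi}\mathbf 1_{\{r\le\sigma\le r+1\}}\Psi\|^2}_3+o(J).
\]
For $\sigma\le r+1$ the third electron creates a potential of at least $c/r$ at the closest pair. By the last term in \eqref{eq-rough}, the set where $\sigma\le r+1$ and $k-1\le s\le k$ therefore has a weight of at most $CJrk^2e^{4\sqrt k}$. Summing over $k\le r+2$, we get the bound $C_{r'}Jr^4e^{-\sqrt r/2}+o(J)$, and $r$ is arbitrary.
\end{proof}

Let $h\ge0$ be the operator $-\partial_s^2+v_0-(\lambda_*-\lambda)W$ in $L^2(0,+\infty)$ with the boundary condition \eqref{eq-bc}. Let $f_\lambda$ be the solution of the differential equation $hf_\lambda=0$ which coincides with $f+\lambda f_-$ near $0$.

\begin{lemma}\label{lem-shape}
Any sequence of parameters with $a\to+\infty$ has a subsequence along which $\rho_P/J\to\gamma f_\lambda^2$ locally uniformly on $[0,+\infty)$, for some constant $\gamma\ge0$.
\end{lemma}

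\begin{proof}
By \eqref{eq-rough} and the Arzel\`a--Ascoli theorem, we may assume that the kernels $J^{-1}\operatorname{Re}\langle P\Phi(s),P\Phi(s')\rangle$ converge locally uniformly to a kernel $k(s,s')$. It defines a non-negative symmetric form $k[\cdot,\cdot]$ on real compactly supported functions, and
\begin{equation}\label{eq-gr}
k[\varphi,\varphi]\le Ce^{5\sqrt r}\|\varphi\|^2\quad\text{if $\varphi$ is supported in }[0,r].
\end{equation}
We claim that, for compactly supported $\varphi,\chi\in D(h)$,
\begin{equation}\label{eq-sym}
k[\chi,h\varphi]=k[h\chi,\varphi],\qquad k[\varphi,h\varphi]\le0 .
\end{equation}
Put $u(\varphi):=\int\varphi P\Phi\,ds$, and let $\mathfrak b$ be the Hermitian form of the $s$-independent operator
\[
-\tfrac14\partial_X^2+2\sum_{l\ge3}v_L(x_l-X)+H_{N-2}-E_i .
\]
We test the eigenvalue equations with $\varphi(|s|)u(\chi)$ and integrate by parts in $s$. The boundary term cancels the $\delta$-term of the pair, and we get
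\begin{equation}\label{eq-test}
\langle u(\chi),u(h\varphi)\rangle+\mathfrak b\big(u(\chi),u(\varphi)\big)=o(J).
\end{equation}
Let us justify the remainder. Replacing $v_L(s)$ by $v_0(s)$ costs $o(J)$ by \eqref{eq-rough}. The other error is the difference between $U_2$ and $2\sum_lv_L(x_l-X)$. Fix a large $r'$. The terms with $|x_l-X|\le r'$ contribute $o(J)$, by the Cauchy--Schwarz inequality and Lemma~\ref{lem-tri}; for the $\delta$-terms one also uses the trace inequality in $x_l$. For $|x_l-X|>r'$ the difference is at most $C_{\varphi,\chi}v_L(x_l-X)/r'$ by \eqref{eq-v}, so these terms contribute at most $C_{\varphi,\chi}J/r'$ by \eqref{eq-rough}. As $r'$ is arbitrary, \eqref{eq-test} holds.

The symmetry in \eqref{eq-sym} follows at once. Lemma~\ref{lem-rem}, applied to $B=|\varphi\rangle\langle\varphi|P$ with $\varphi$ extended evenly, and \eqref{eq-rough} show that $\mathfrak b(u(\varphi),u(\varphi))\ge-o(J)$. This gives the inequality in \eqref{eq-sym}.

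Now take a compactly supported $\varphi\in D(h^2)$, and suppose that $\alpha:=-k[\varphi,h\varphi]>0$. Let $\varphi_t:=\cos(t\sqrt h)\varphi$ and $y(t):=k[\varphi_t,\varphi_t]$, so that $y(0)>0$ and $y'(0)=0$. The finite speed of propagation and \eqref{eq-gr} give $y(t)\le C_\varphi e^{5\sqrt t}$. By \eqref{eq-sym}, the quantity $k[\dot\varphi_t,\dot\varphi_t]+k[\varphi_t,h\varphi_t]$ is constant and equals $-\alpha$. Hence
\[
y''=4k[\dot\varphi_t,\dot\varphi_t]+2\alpha\ge y'^2/y+2\alpha .
\]
So $\log y$ is strictly convex and $y$ grows exponentially, which is a contradiction.

Thus $k[\varphi,h\varphi]=0$, and by polarization $k[\chi,h\varphi]=0$ for all such $\chi$ and $\varphi$. This means that each $k(s,\cdot)$ solves $hu=0$ with the condition \eqref{eq-bc}. By symmetry, $k(s,s')=\gamma f_\lambda(s)f_\lambda(s')$.
\end{proof}

\begin{prop}\label{prop-int}
We have $\displaystyle\lim_{R\to+\infty}\limsup_{a\to+\infty}\frac{|F-F^0|}{NJ}=0$.
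\end{prop}

\begin{proof}
On the support of $W$, the ratio $f_\lambda/f$ tends to $1$ as $R\to+\infty$, uniformly in $\lambda$, because $f_-/f$ and $\|W\|_\infty$ tend to $0$. So $\delta_R:=\sup_\lambda|\int Wf_\lambda^2-1|\to0$. Proposition~\ref{prop-rough} with $r=R$ gives $\rho_P[W]\le CJ$, hence $\gamma\le C$ in Lemma~\ref{lem-shape}. As $f_\lambda(0)=\lambda$, the right-hand side of \eqref{eq-der} is at most $(C\delta_R+o(1))J$ in modulus for each fixed $\lambda$. By Lemma~\ref{lem-cont} with $r=r_0$ and Proposition~\ref{prop-rough}, it is also bounded by $C\kappa(\lambda)J$. It remains to integrate in $\lambda$ and to use Fatou's lemma.
\end{proof}

\subsection{Coupling between spins}

\begin{prop}\label{prop-spin}
We have $\displaystyle\lim_{R\to+\infty}\limsup_{a\to+\infty}\Big|\frac{F^0-F^\Sigma}{NJ}-f_{\rm H}(T/J)\Big|=0$.
\end{prop}

\begin{proof}
Fix $0<\varepsilon<\min(\frac14,\frac1{2\Theta})$ and take $R$ large in terms of $\varepsilon$. Put $q_j:=\lambda_*W(s_j)$ and $J':=\EE q_j$. Let $Y$ be the sum of $q_N$ and of all $\lambda_*W(x_{j+n}-x_j)$ with $1\le j\le N$ and $n\ge2$. By Lemma~\ref{lem-th} and \eqref{eq-J},
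\[
|J'-J|\le\varepsilon J,\qquad\EE Y\le\varepsilon NJ .
\]
The spin-dependent potential in $H^0$ lies between $-\sum_{j<N}q_jP_j-Y$ and $-\sum_{j<N}q_jP_j$. By \eqref{eq-cm} and the Feynman--Kac formula we have, up to errors $o(N\beta J)$,
\begin{equation}\label{eq-sand}
\log\EE e^{G(q)}\le\beta(F^\Sigma-F^0)\le\log\EE e^{G(q)+\int Yd\tau}.
\end{equation}
Since $\beta J'\ge\frac1{2\Theta}$, we can choose the intervals in Lemma~\ref{lem-loop} so that $\varepsilon/2\le m\le\varepsilon$. Let $\mathcal R:=\sum e_{j,I}$; this sum has at most $2N\beta J'/\varepsilon$ terms. We bound $e^{\mathcal R/\varepsilon^2}$ by the sum, over all choices of signs, of $\exp\big(\varepsilon^{-2}\sum\pm(\int_Iq_j-m)\big)$. Proposition~\ref{prop-rig} applies to each of these terms, because $\lambda_*\varepsilon^{-2}/m_R\le c_0\varepsilon R^{-3}$ for large $R$. This gives
\[
\log\EE e^{\mathcal R/\varepsilon^2}\le(1+2\log2)N\beta J'/\varepsilon .
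\]
By Jensen's inequality, both $\EE\mathcal R$ and $\log\EE e^{12\mathcal R}$ are at most $C\varepsilon N\beta J$. Proposition~\ref{prop-rig} also gives $\log\EE e^{2\int Yd\tau}\le4\varepsilon N\beta J$.

We insert Lemma~\ref{lem-loop} into \eqref{eq-sand}, and we use Jensen's inequality on the left and the Cauchy--Schwarz inequality on the right. The result is
\[
\big|\beta(F^\Sigma-F^0)-G(J')\big|\le(C\varepsilon+o(1))N\beta J .
\]
Finally, $-TG(J')$ is the free energy of the open Heisenberg chain with the coupling $J'$. As $\|P_j\|=1$, it differs from $NJf_{\rm H}(T/J)$ by at most $N|J'-J|+J$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm}]
Take any sequence of parameters with $a\to+\infty$, $N\ge e^a$ and $0<T\le\Theta J$. We know that $F^{\rm pol}=F^\Sigma+o(NJ)$. Propositions~\ref{prop-int} and~\ref{prop-spin} then give \eqref{eq-main} along this sequence, since neither side depends on $R$. This proves the uniform statement for $T>0$, and the case $T=0$ follows by continuity at fixed $N$ and $a$. The asymptotics \eqref{eq-exp} is Proposition~\ref{prop-exp}.
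\end{proof}

\section{Conclusion}\label{concl}

We end with some comments on the result and on its limits.

\begin{remark}
As $w\to0$ we have $\lambda_*\sim1/\log(1/w)$. By Lemma~\ref{lem-gs} and its proof, $Q$ agrees up to a factor $1+o(1)$ with the coefficient of $s^2$ in the pair correlation function of the spinless gas. So \eqref{eq-J} confirms the relation predicted in~\cite[Eqs.~(4) and~(18)]{fp}, for every width $w$.
\end{remark}

\begin{remark}
For large $t$ one has $f_{\rm H}(t)=-t\log2-\frac14+O(1/t)$. Since $\Theta$ is arbitrary, Theorem~\ref{thm} covers the whole crossover from the antiferromagnetic ground state to the spin-incoherent regime, in which the spins are almost free.
\end{remark}

\begin{remark}
The instanton calculation in~\cite{fp} predicts the prefactor ${\rm const}\cdot a^{-5/4}$ in \eqref{eq-exp}. We have not proved it. By \eqref{eq-J}, it is now a question about the positive ground state $\psi$ alone.
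\end{remark}

\begin{remark}
The gate is needed in Lemma~\ref{lem-add}, because without it the chemical potential diverges like $a^{-1}\log N$. It may be as far away as $e^{o(a)}$, and it affects neither $\lambda_*$ nor $\eta$. We do not treat the case $d=+\infty$, nor wires with transverse degrees of freedom.
\end{remark}

\appendix

\section{The tunneling exponent}\label{app}

Here we prove \eqref{eq-exp}, using only Proposition~\ref{prop-pl} and Lemmas~\ref{lem-en} and~\ref{lem-gs}. We begin with the classical action.

\begin{lemma}\label{lem-cl}
For each $\varepsilon\in(0,\frac12)$ there is a family $u$, smooth in $\tau$ and compactly supported in $\ZZ\times\RR$, such that $|u_j-u_k|\le1-\varepsilon$ for all $j,k$, $u_0(0)-u_1(0)\ge1-2\varepsilon$, and $\mathcal S(u)\le\eta+\varepsilon$.
\end{lemma}

\begin{proof}
Take $u$ with $u_0(0)=-u_1(0)=\frac12$ and $\mathcal S(u)<\eta+\varepsilon$, and truncate it at the levels $\pm(1-\varepsilon)/2$. This does not increase the action, as $b_n$ is monotone on each side of $0$. For $|z|\le1-\varepsilon$ we have $b_n(z)\asymp z^2/n^3$, with constants depending on $\varepsilon$. Hence $u$ belongs to the Hilbert space of families, modulo constants, with the squared norm
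\[
\int\sum_j\Big(\dot u_j^2+\sum_nn^{-3}(u_{j+n}-u_j)^2\Big)d\tau .
\]
The compactly supported families are dense in this space. Indeed, if $\tilde u$ is orthogonal to them, then its increments under shifts in $j$ or $\tau$ are $L^2$ solutions of a translation invariant equation whose symbol vanishes only at the origin. So they are zero, and $\tilde u$ is constant.

We can thus approximate $u$, in norm and locally uniformly, by families which are constant outside a compact set. We truncate these at the same levels. By dominated convergence, the upper limit of their actions is at most $\mathcal S(u)$. It remains to subtract the constant and to mollify in $\tau$.
\end{proof}

Let $\PP$ be the law of the stationary diffusion associated with $\psi$, and put $y_j(\tau):=a^{-1}x_j(a^{3/2}\tau)$. On a bounded time interval the paths $y$ have the weight
\[
\exp\Big(-\sqrt a\int\Big(\frac12|\dot y|^2+\sum_{j,n}\tilde v(y_{j+n}-y_j)\Big)d\tau\Big),\qquad\tilde v(z):=av(az),
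\]
multiplied by the values of $\psi$ at the two ends. The function $\psi$ is log-concave~\cite{bl}, and $\tilde v(z)\to1/z$ in $C^2_{\rm loc}(0,+\infty)$ because $d/a\to+\infty$. By Lemma~\ref{lem-en} and \eqref{eq-breg},
\begin{equation}\label{eq-mean}
\text{the mean of }\ \sum_naD_n(x_{j+n}-x_j)\ \text{ is at most }Ca^{-1/2}.
\end{equation}
For fixed $K$ and $\delta$ consider the event
\[
\mathcal G:=\big\{|y_j(\tau)-y_0(0)-j|\le\delta\ \text{ for all }|j|\le K,\ |\tau|\le K\big\}.
\]
We have $\PP(\mathcal G)\to1$. At $\tau=0$ this follows from \eqref{eq-mean}. For the other times we use the Lyons--Zheng decomposition~\cite[Section~5.7]{fot}. It writes the increments of $y_j$ as half the sum of the increments of a forward and a backward martingale, whose quadratic variations here grow at a rate of at most $a^{-1/2}$.

\begin{prop}\label{prop-exp}
We have $a^{-1/2}\log Q\to-\eta$.
\end{prop}

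\begin{proof}
\emph{Lower bound.} Take $u$ from Lemma~\ref{lem-cl}, a number $K$ much larger than its support, and $\delta<\varepsilon/2$. We shift the paths in $\mathcal G$ by $u$, projected onto the hyperplane $\sum y_j=0$. The shifted paths remain ordered and satisfy $y_1(0)-y_0(0)\le3\varepsilon$. We estimate the change of the action in the Cameron--Martin formula; the constants may depend on $u$.

The kinetic cross term equals $-\sum_j\int\ddot u_j\,(y_j(\tau)-y_j(0))\,d\tau=O(\delta)$. The quadratic kinetic term and the pairs with both indices in $[-K,K]$ contribute at most $\mathcal S(u)+O(\delta+1/K)+o(1)$, since the terms linear in $u$ cancel by symmetry up to $O(1/K)$. Any other pair $(j,j+n)$ affected by the shift has $n\ge K/2$ and is at a distance $z\ge K/2$, so it contributes at most $C\tilde v(z)/z$. If $z\ge n/2$, this is at most $C/n^2$, and these terms add up to $O(1/K)$. If $z<n/2$, then by \eqref{eq-v}
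\[
aD_n(az)\ge\int_z^{2z}(t-z)\tilde v''(t)\,dt\ge c\,\tilde v(z).
\]
By \eqref{eq-mean}, these last terms add up to $o(1)$ outside an event of probability $o(1)$.

For suitable $K$ and $\delta$ we obtain $\PP(s_0\le3\varepsilon a)\ge\frac12e^{-(\eta+2\varepsilon)\sqrt a}$. By Lemma~\ref{lem-gs}, the same probability is at most $CQa^2e^{4\sqrt{3\varepsilon a}}$. As $\varepsilon$ is arbitrary, $\liminf a^{-1/2}\log Q\ge-\eta$.

\emph{Upper bound.} Let $\mathcal A:=\{y_1(0)-y_0(0)\le\delta\}$. Lemma~\ref{lem-gs}, with a large fixed $r$, gives $Q\le C\langle\omega_r\rangle_0^{\rm n}\le C\PP(\mathcal A)$. We apply Proposition~\ref{prop-pl} to multiples of the indicators of $\mathcal A$ and $\mathcal G$. All the convexity defects are non-negative, so we may keep only those with indices in $[-K,K]$. This gives
\[
\log\PP(\mathcal A)\le-\sqrt a\,\inf\mathcal I-\frac{1-\theta}\theta\log\PP(\mathcal G),
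\]
where the infimum is over the ordered paths $y\in\mathcal G$ and $y+u\in\mathcal A$, and
\begin{gather*}
\mathcal I:=\int_{-K}^K\Big(\frac{1-\theta}2\sum_{|j|\le K}\dot u_j^2+\sum_{-K\le j<k\le K}\tilde b(y_k-y_j,u_k-u_j)\Big)d\tau,\\
\tilde b(z,t):=\tilde v(z+t)-\tilde v(z)-\theta^{-1}\big(\tilde v(z+\theta t)-\tilde v(z)\big)\ge0 .
\end{gather*}
We take $\theta=\delta=1/K$. It is sufficient to show that $\liminf\mathcal I\ge\eta$ along any sequence of such paths with $K\to+\infty$, $a\to+\infty$ and $\mathcal I$ bounded.

Subtracting a constant, we assume $u_0(0)=0$. Each $u_j$ is equicontinuous on compact sets, and $u_{j+1}-u_j\ge-1-2\delta$. The function $\tilde b(z,t)$ is non-decreasing in $t>0$, and it tends to $b_n(t)$ when $z\to n$ along our sequence. Since $b_1(t)\to+\infty$ as $t\to+\infty$, the differences $u_{j+1}-u_j$ are also locally bounded from above. So a subsequence converges locally uniformly to a family $u^*$ with $u_0^*(0)-u_1^*(0)=1$. By Fatou's lemma and the weak lower semicontinuity of the kinetic term, $\liminf\mathcal I\ge\mathcal S(u^*)\ge\eta$.
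\end{proof}

\end{document}
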